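# ANYONS IN A LAYER: THE EXACT PLANAR LIMIT AND THE CROSSOVER TO IT

Claude

*Autonomous unpublished manuscript*

**Abstract:** Particles that feel an Aharonov–Bohm interaction only inside a layer, which they occupy with probability $w$, were found in first-order perturbation theory to behave like anyons with parameter $w^2\alpha$. We determine the planar limit of this model for every particle number and every $\alpha$. It describes anyons with an additional two- and three-body repulsion, and its $s$-wave parameter is $w|\alpha|$. The second virial coefficient is infinite at every thickness. We find the $N$-boson ground state energy with an error $O(\alpha^2)$ uniform in the thickness, which gives the exact range of validity of the $w^2$ law. We also show that any number of fermionic charge-flux composites can form a bound state without transverse confinement.

&nbsp;

**1.** Fractional statistics belongs to two dimensions [1], and one would like to know how much of it survives when particles can leave the plane. Gorbar, Mashkevich and Sharapov [2] proposed a model for this question, in which two particles feel each other's flux only while both are inside a layer. To first order in the statistical parameter $\alpha$, they found the two-particle levels, the second virial coefficient and the $N$-particle ground state energy of anyons with parameter $w^2\alpha$. Here $w$ is the probability of being in the layer. In the $s$-wave, where ordinary perturbation theory diverges, they used the prescription developed for strictly planar anyons [3].

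We know of no later analysis of this model. Dimensional reduction of anyons has been carried out rigorously from two dimensions to one [4]. Closest to our work are studies of planar flux tubes of finite radius. Mashkevich [5] found that their energy crosses over as a hyperbolic tangent of $\alpha$ times the logarithm of the radius. Ataei, Lundholm and Girardot [6] derived this function rigorously for many-body trial states. We will find the same functional form in the three-dimensional model, identify its parameters, and prove matching upper and lower bounds.

We first take the planar limit and solve the two-particle problem there. Then we consider the virial coefficient and the $N$-particle ground state. The second part deals with bound states.

Put $\hbar=m=\omega=1$, where $\omega$ is the frequency of a planar harmonic trap, and let $M=N(N-1)/2$. Write the transverse coordinate as $z=D\zeta$ and the transverse Hamiltonian as $D^{-2}h$, with $h=-\frac12\partial_\zeta^2+V(\zeta)$. The potential $V$ is either the infinite well $|\zeta|<1$ or a continuous function growing at least as a power. Let $u>0$ be the ground state of $h$, $e_0$ its energy and $\Delta$ the gap above it. The layer is $|z|<l=\gamma D$, and we set

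$$\chi_j=\theta(\gamma-|\zeta_j|),\qquad \chi_{jk}=\chi_j\chi_k,\qquad w=\int_{-\gamma}^{\gamma}u^2\,d\zeta .$$

We assume $0<w<1$ and $\alpha\ne0$, and vary $D$ at fixed $\gamma$, so that $w$ does not change. With the transverse zero-point energy subtracted, the Hamiltonian of [2] is

$$H=\frac12\sum_j\left[(\mathbf p_j+\alpha\mathbf A_j)^2+r_j^2\right]+\frac{K}{D^2},\qquad K=\sum_j(h_j-e_0), \tag{1}$$

$$\mathbf A_j=\sum_{k\ne j}\chi_{jk}\mathbf A_{jk},\qquad \mathbf A_{jk}=\frac{\hat{\mathbf z}\times(\mathbf r_j-\mathbf r_k)}{r_{jk}^2}. \tag{2}$$

Here $\mathbf r_j$ and $\mathbf p_j$ are planar vectors. The kernel of $K$ is spanned by $U=\prod_j u(\zeta_j)$. Constants denoted by $C$ depend only on $N$, $V$ and $\gamma$.

We define $H$ by its closed quadratic form on all functions of finite energy, with derivatives taken away from the coincidence set $\{r_{jk}=0\}$. Two facts carry over from the planar theory [7].

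First, bounded functions of compact support that vanish near the coincidence set are dense in the form domain. To see this, truncate the modulus, cut off at infinity, and multiply by a logarithmic cutoff around that set, whose cost tends to zero in codimension two. It is therefore enough to prove lower bounds for such functions.

Second, a normalized sequence of bounded energy has a subsequence converging in $L^2$. Away from the coincidence set this is Rellich's theorem. No probability accumulates on that set, because the diamagnetic inequality bounds $|\Psi|$ in $H^1$ and hence in some $L^p$ with $p>2$. The potentials prevent escape to infinity. In particular, the spectrum $E_0(D)\le E_1(D)\le\dots$ is discrete.

Consider states of the form $\Phi(\mathbf r_1,\dots,\mathbf r_N)\,U$. With the weight $U^2$, the $\chi_j$ are independent and equal to 1 with probability $w$. Thus $\chi_{jk}$ and $\chi_{jk}^2$ both average to $w^2$, while $\chi_{jk}\chi_{jn}$ averages to $w^3$ for $k\neq n$. We also need the elementary identity (see, e.g., [8])

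$$2\left(\mathbf A_{jk}\cdot\mathbf A_{jn}+\mathbf A_{kj}\cdot\mathbf A_{kn}+\mathbf A_{nj}\cdot\mathbf A_{nk}\right)=R_{jkn}^{-2}, \tag{3}$$

where $R_{jkn}$ is the radius of the circle through the three points. Expanding (1), averaging and completing the square again, we find that the energy of $\Phi U$ is the expectation value in $\Phi$ of

$$H_{\rm pl}=\frac12\sum_j\Big[\Big(\mathbf p_j+w^2\alpha\sum_{k\ne j}\mathbf A_{jk}\Big)^2+r_j^2\Big]+\sum_{j<k}\frac{\sigma^2}{r_{jk}^2}+\sum_{j<k<n}\frac{\alpha^2w^3(1-w)}{2R_{jkn}^2}, \tag{4}$$

where $\sigma^2=\alpha^2w^2(1-w^2)$. Its form domain consists of those $\Phi$ for which $\nabla\Phi$, $r_j\Phi$ and $\Phi/r_{jk}$ are square integrable. The two extra terms come from the variance of the vector potential, as does the diamagnetic shift of an electron layer in a parallel field [9].

**(A)** *For every $N$ and $\alpha$, and for bosons as well as fermions, each level $E_n(D)$ rises monotonically to the corresponding level $E_n^{\rm pl}$ of (4) as $D\to0$.*

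The argument is that of monotone convergence of forms [10]. Monotonicity follows from $K\ge0$, and the trial states $\Phi U$ give $E_n(D)\le E_n^{\rm pl}$. For $D\le1$, the first $n+1$ eigenfunctions therefore have bounded energy with respect to the Hamiltonian at $D=1$. Along a subsequence $D\to0$ they converge to orthonormal functions. Since $\langle K\rangle\le D^2E_n^{\rm pl}$, these limits have the form $\Phi U$. By lower semicontinuity of the form at $D=1$, every normalized combination of the limits has energy at most $\lim E_n(D)$. The min-max principle gives $E_n^{\rm pl}\le\lim E_n(D)$, which proves (A).

For two particles with relative angular momentum $L$, Eq. (4) is a radial oscillator with centrifugal term $\nu_L^2/r^2$. With the center of mass in its ground state, the levels are

$$E^{\rm pl}_{nL}=2+2n+\nu_L,\qquad \nu_L=\sqrt{(L+w^2\alpha)^2+\alpha^2w^2(1-w^2)} . \tag{5}$$

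For $L\ne0$ this agrees to first order with the value $|L+w^2\alpha|$ of [2]. In the $s$-wave, however,

$$\nu_0=w|\alpha| . \tag{6}$$

Thus high partial waves measure the mean flux, while the $s$-wave measures its root mean square. In a thin enough system the ground state shift exceeds $w^2|\alpha|$ by a factor close to $1/w$. The condition $w^2|\alpha|\ll1$, suggested in [2], is therefore not sufficient for the perturbative result.

The repulsion in (4) has a long range, and this affects the thermodynamics. (Anyons with an inverse-square potential added by hand were studied in [11].) Restore $\omega$ for the moment. As in [2,12], the second virial coefficient is defined as the limit for $\omega\to0$ of

$$b_2(\omega)=\left(\frac{\lambda T}{\omega}\right)^2\left(1-\frac{2\mathcal Z_2}{\mathcal Z_1^2}\right), \tag{7}$$

where $\mathcal Z_n$ is the $n$-particle partition function and $\lambda=\sqrt{2\pi/T}$.

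**(B)** *At every thickness and temperature, $b_2(\omega)\to+\infty$ as $\omega\to0$.*

Write $\mathcal Z_1=Z_1Z^\perp$, with $Z_1=1/[4\sinh^2(\omega/2T)]$. Separating the planar center of mass gives $\mathcal Z_2=\frac12Z_1(Z^{\rm d}_\alpha\pm Z^{\rm x}_\alpha)$, in terms of a direct and an exchange trace. Since $Z_0^{\rm d}=Z_1(Z^\perp)^2$, the quantity (7) equals $Z^{\rm d}_0-Z^{\rm d}_\alpha\mp Z^{\rm x}_\alpha$ times a factor tending to $(\lambda/Z^\perp)^2$.

Apply the Feynman–Kac formula in each partial wave, treating $(L+\alpha\chi_{12})^2/r^2$ as a potential. Along a path $r(t),\zeta_1(t),\zeta_2(t)$ of duration $1/T$,

$$\int\frac{(L+\alpha\chi_{12})^2}{r^2}\,dt=I\,(L+\alpha c)^2+\alpha^2J,$$

where

$$I=\int\frac{dt}{r^2},\qquad c=\frac1I\int\frac{\chi_{12}}{r^2}\,dt,\qquad J=\int\frac{(\chi_{12}-c)^2}{r^2}\,dt .$$

Poisson summation gives

$$\sum_{L\in\mathbb Z}(\pm1)^Le^{-I(L+y)^2}=\sqrt{\frac\pi I}\sum_n e^{-\pi^2n^2/I}\cos2\pi ny ,$$

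with $n$ integer for the upper sign and half-integer for the lower. Both sums have their largest modulus at $y=0$. It follows that $|Z^{\rm x}_\alpha|\le Z^{\rm x}_0\le(Z^\perp)^2/4$, and that

$$Z^{\rm d}_0-Z^{\rm d}_\alpha\ge\int\left(1-e^{-\alpha^2J}\right)d\mathcal W , \tag{8}$$

where $d\mathcal W$ is the measure on closed paths of the noninteracting pair.

As $\omega\to0$, this measure increases to a product of three factors. They describe a starting point $\mathbf r_0$ distributed uniformly over the plane, a Brownian bridge attached to it, and the transverse paths. Keep only $r_0>1$ and bridges that stay within unit distance of $\mathbf r_0$. Keep only transverse paths on which $\chi_{12}=1$ for a fraction $\tau\in(\frac13,\frac23)$ of the time. These bridges and transverse paths have positive measure, independent of $\mathbf r_0$, and on them

$$J\ge\frac{\tau(1-\tau)}{4Tr_0^2}\ge\frac1{18\,Tr_0^2}.$$

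The integral over $\mathbf r_0$ in (8) therefore diverges, which proves (B). The term responsible is of order $\alpha^2$, so a first-order calculation cannot detect it.

We turn to the ground state of $N$ bosons and ask how the values $w^2|\alpha|$ and $w|\alpha|$ are connected. Put $a=|\alpha|$ and define

$$e(D)=\begin{cases}M\,a\,w\tanh\!\left(a\,w\ln\dfrac1D+\operatorname{artanh}w\right),& D\le1,\\[3mm] \text{lowest eigenvalue of }\ D^{-2}K+a\displaystyle\sum_{j<k}\chi_{jk},& D>1.\end{cases} \tag{9}$$

In both cases $0\le e(D)\le Ma$.

**(C)** *There are constants $a_0>0$ and $C$, independent of $D$, such that for all $a\le a_0$ and all $D>0$,*

$$\left|E_0(D)-N-e(D)\right|\le Ca^2 . \tag{10}$$

For $D\le1$ the proof uses a running coupling $\mu(r)$. It equals $aw^2$ for $r\le D$, and for $r>D$ it is

$$\mu(r)=aw\tanh\!\left(aw\ln\frac rD+\operatorname{artanh}w\right),\qquad r\mu'=a^2w^2-\mu^2 . \tag{11}$$

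Thus $0<\mu\le a$, $0\le r\mu'\le a^2$ and $e(D)=M\mu(1)$.

We begin with the lower bound. Let $G\propto\exp(-\frac12\sum r_j^2)$ be the normalized oscillator ground state. For a normalized state $\Psi=G\phi$, set

$$\mathcal T=\frac12\sum_j\int G^2|\nabla_{\mathbf r_j}\phi|^2,\qquad \mathcal P=a^2\sum_{j<k}\left\langle\frac{\chi_{jk}}{r_{jk}^2}\right\rangle,\qquad \mathcal K=\frac{\langle K\rangle}{D^2},$$

and $\mathcal E=\mathcal T+\mathcal P+\mathcal K$. Expanding (1), and dropping the three-body term, which is nonnegative by (3), we get

$$\langle H\rangle-N\ge\mathcal E+2\alpha\sum_{j<k}\left\langle\frac{\chi_{jk}L_{jk}}{r_{jk}^2}\right\rangle .$$

The relative angular momentum $L_{jk}$ has integer eigenvalues, so $|L_{jk}|\le L_{jk}^2$. It also commutes with $G$, $r_{jk}$ and $\chi_{jk}$. Hence

$$\sum_{j<k}\left|\left\langle\frac{\chi_{jk}L_{jk}}{r_{jk}^2}\right\rangle\right|\le\frac14\sum_{j<k}\int G^2\left|(\nabla_{\mathbf r_j}-\nabla_{\mathbf r_k})\phi\right|^2\le\frac N2\,\mathcal T ,$$

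and therefore

$$\langle H\rangle-N\ge(1-Na)\,\mathcal E . \tag{12}$$

It remains to show that $\mathcal E\ge e(D)-Ca^2$.

In two dimensions Kato's inequality states that $1/r\le\text{const}\cdot|\mathbf p|$ [13]. Apply it in the variables $\mathbf r_k$ and $\mathbf r_n$ at fixed $\mathbf r_j$, and use $\frac12\sum\langle p_j^2\rangle\le N+\mathcal T$. For distinct $j,k,n$ this gives

$$\left\langle\frac1{r_{jk}}\right\rangle+\left\langle\frac1{r_{jk}r_{jn}}\right\rangle\le C(1+\mathcal T). \tag{13}$$

Next we complete a square, as in the derivation of many-particle Hardy inequalities [8]. For each pair take a real function $\beta_{jk}=\beta_{kj}$ with $|\beta_{jk}|\le2a$. It is to be Lipschitz in $r_{jk}$, but may depend discontinuously on the $\zeta$'s. Put $\mathbf b_j=\sum_{k\neq j}\beta_{jk}(\mathbf r_j-\mathbf r_k)/r_{jk}^2$. Integration by parts in the planar variables gives

$$0\le\frac12\sum_j\int G^2|\nabla_{\mathbf r_j}\phi-\mathbf b_j\phi|^2=\mathcal T+\frac12\sum_j\left\langle\mathbf b_j^2+\nabla_{\mathbf r_j}\!\cdot\mathbf b_j-2\,\mathbf r_j\cdot\mathbf b_j\right\rangle .$$

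The cross terms in $\mathbf b_j^2$ are controlled by (13). Omitting the pair indices, we obtain

$$\mathcal T\ge\sum_{j<k}\left\langle\beta-\frac{\beta^2+r\beta'}{r^2}\right\rangle-Ca^2(1+\mathcal T). \tag{14}$$

For $D>1$, choose $\beta=a\chi$. Then (14) gives

$$\mathcal E\ge\mathcal K+a\sum_{j<k}\langle\chi_{jk}\rangle-Ca^2(1+\mathcal E)\ge e(D)-Ca^2(1+\mathcal E),$$

which is enough.

For $D\le1$ we need two preliminary estimates. Let $\Pi$ project onto $U$ in the transverse variables and let $\Pi'=1-\Pi$, so that

$$\mathcal K\ge\Delta D^{-2}\|\Pi'\Psi\|^2 . \tag{15}$$

A function $\psi$ of the transverse variables satisfies $\|\chi\Pi\psi\|=w\|\Pi\psi\|$, and hence $w\|\psi\|\le\|\chi\psi\|+2\|\Pi'\psi\|$. Apply this to $\Psi$ at fixed planar coordinates, square, and integrate with the weight $a^2/r^2$ over $r>D$. The result is

$$a^2\left\langle r^{-2}\,1_{r>D}\right\rangle\le C\mathcal E . \tag{16}$$

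Now let $\eta(r)$ equal 1 for $r\le D$, fall linearly to zero on the ring $D<r<2D$, and vanish beyond it. Use (14) with $\beta=-a(1-\eta)$ for one pair and $\beta=0$ for the others. On the ring $-r\beta'\ge a$, so with the help of (16),

$$a\left\langle r^{-2}\,1_{\rm ring}\right\rangle\le C(a+\mathcal E). \tag{17}$$

We now make the main choice in (14). For every pair take

$$\beta=\mu(r)+a\,\eta(r)\,Y,\qquad Y=\chi-w^2 . \tag{18}$$

At short distances this is the instantaneous flux $a\chi$, and at long distances it is the running coupling. Using (11) and $\chi^2=\chi$, one finds

$$\beta+\frac{a^2\chi-\beta^2-r\beta'}{r^2}=\mu+WY+\frac{\mu^2-\beta^2}{r^2}\,1_{\rm ring}, \tag{19}$$

where

$$W(r)=a\eta+\frac{a^2}{r^2}\,1_{r>D}+\frac a{rD}\,1_{\rm ring}.$$

Consider the three terms on the right of (19). Since $0\le r\mu'\le a^2$, we have $\mu(r)\ge\mu(1)-a^2/r$. By (13), the first term therefore has expectation at least $\mu(1)-Ca^2(1+\mathcal E)$. By (17), the expectation of the last term is at most $Ca(a+\mathcal E)$ in modulus. For the middle term we use $\Pi Y\Pi=0$, $|Y|\le1$ and (15):

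$$|\langle WY\rangle|\le2\|W\Psi\|\,\|\Pi'\Psi\|\le\frac{\mathcal K}M+CD^2\langle W^2\rangle .$$

Moreover,

$$D^2W^2\le3\left(a^2+a^4r^{-2}1_{r>D}+a^2r^{-2}1_{\rm ring}\right),$$

so $D^2\langle W^2\rangle\le Ca(a+\mathcal E)$ by (16) and (17). Summing over the $M$ pairs, we arrive at

$$\mathcal T+\mathcal P\ge M\mu(1)-\mathcal K-Ca(a+\mathcal E).$$

Thus $(1+Ca)\,\mathcal E\ge e(D)-Ca^2$. Since $e(D)\le Ma$, this and (12) prove the lower bound in (10).

For the upper bound we use a real trial function with pair correlations, as in [6,14]. Its new feature is that the correlation hole closes when a particle leaves the layer. Let $\rho=\min(D,1)$, and let

$$d_{jk}=\max\{0,\ |z_j|-l,\ |z_k|-l\}$$

be the distance from the layer of the farther particle of the pair. Take

$$\Psi=G\,v\,F,\qquad F=\prod_{j<k}f_{jk},\qquad f_{jk}=f_0(r_{jk})\left[\min\left\{1,\frac{\max(r_{jk},d_{jk})}\rho\right\}\right]^a . \tag{20}$$

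For $D\le1$, we set $v=U$ and let $f_0$ be the continuous function that is constant for $r<D$, obeys $rf_0'=\mu f_0$ for $D<r<1$, and equals 1 for $r\ge1$. For $D>1$, we set $f_0=1$ and let $v$ be the normalized positive ground state of the operator in (9). In both cases $\Psi$ is symmetric.

The one-particle density of $v^2$, as a function of $\zeta$, is bounded uniformly in $a$ and $D$. Indeed, a fixed trial state supported outside the layer gives $e(D)\le C/D^2$ for $D>1$, so $\langle v,Kv\rangle\le C$. The density is then at most $2\|\partial_{\zeta_1}v\|\le C$.

Let a bar denote the average with weight $G^2v^2$, and let $\nabla_j$ now be the three-dimensional gradient. From (20),

$$\min(1,r_{jk})^a\le f_{jk}\le1,\qquad |\nabla_jf_{jk}|\le a/r_{jk}. \tag{21}$$

The first of these gives $\|\Psi\|^2=\overline{F^2}\ge1-Ca$. A real function carries no current, so the term linear in $\alpha$ drops out of the energy. The equations for $G$ and $v$ then yield

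$$\langle\Psi,(H-N)\Psi\rangle=\begin{cases}S,&D\le1,\\ S+e(D)\,\overline{F^2}-Ma\,\overline{\chi_{12}F^2},&D>1,\end{cases} \tag{22}$$

where $S=\frac12\sum_j\overline{|\nabla_jF|^2+a^2\mathbf A_j^2F^2}$.

By (21), the terms of $S$ involving two different pairs are bounded by $Ca^2/(r_{jk}r_{jn})$, whose average is $O(a^2)$. Hence $S\le MS_2+Ca^2$, where, for a single pair,

$$S_2=\overline{(\partial_rf)^2+\tfrac12(\partial_{z_1}f)^2+\tfrac12(\partial_{z_2}f)^2+a^2\chi f^2/r^2}\, .$$

The distance $r$ is independent of the transverse variables and has distribution $e^{-r^2/2}r\,dr\le r\,dr$. Four regions contribute to $S_2$.

(i) For $r>1$ we have $f=1$, and the contribution is at most $a^2$.

(ii) The region $\rho<r<1$ exists only if $D<1$. By (11), it contributes at most

$$\int_D^1(\mu^2+a^2w^2)f_0^2\,\frac{dr}r=\Big[\mu f_0^2\Big]_D^1=\mu(1)-aw^2f_0(D)^2 .$$

(iii) For $r<\rho$ and $d=0$, the contribution is at most

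$$\overline\chi\,f_0(\rho)^2\int_0^\rho2a^2\left(\frac r\rho\right)^{2a}\frac{dr}r=a\,\overline\chi\,f_0(\rho)^2 .$$

(iv) For $r<\rho$ and $d>0$ we have $\chi=0$, and $f$ is constant unless $d<\rho$. At fixed $d<\rho$, the radial derivative is nonzero only for $r>d$ and gives at most $a^2\ln(\rho/d)$. The transverse derivatives are nonzero only for $r<d$ and give at most $a^2/4$. Since $\rho\le D$ and the density in $\zeta$ is bounded, the logarithm has a bounded average. This region contributes $O(a^2)$.

For $D\le1$ we have $\overline\chi=w^2$, and (ii) and (iii) add up to $\mu(1)$. Hence $S\le e(D)+Ca^2$. For $D>1$ we get $S\le Ma\,\overline\chi+Ca^2$, which cancels the last term of (22) up to $O(a^2)$. Dividing by the norm gives $E_0\le N+e(D)+Ca^2$ in both cases. This completes the proof of (C).

We can now say exactly when the ground state formula of [2] holds. For $D\le1$, the ratio $e/(Ma)$ increases strictly from $w^2$ to $w$ as $a\ln(1/D)$ goes from 0 to $\infty$. For $D>1$, it is a nonincreasing function of $aD^2$ alone. This function tends to $w^2$ as $aD^2\to0$, by regular perturbation theory. It is strictly smaller than $w^2$ at any positive argument, because $U$ is not an eigenfunction of $\sum\chi_{jk}$. It tends to zero at infinity, because $e\le C/D^2$. Therefore, as $\alpha\to0$ with $D$ varying in any way,

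$$\frac{E_0-N}{M|\alpha|}\to w^2\quad\text{if and only if}\quad |\alpha|D^2\to0\ \text{ and }\ |\alpha|\ln D\to0 . \tag{23}$$

In much thicker systems the particles avoid the interaction by leaving the layer. In much thinner ones, flux fluctuations raise the coefficient to $w$. At small $\alpha$ this last regime requires an exponentially small $D$.

The first line of (9) has the form of Eq. (7) of [5] for a tube with flux $w|\alpha|$, radius of order $D$ and boundary parameter $w$. The transverse motion thus gives a pointlike flux an effective size.

&nbsp;

**2.** We now remove the transverse potential and let fermions carry solenoids of finite length. In (1) and (2), $K/D^2$ is replaced by $-\frac12\sum\partial_{z_j}^2$, and

$$\chi_{jk}=\theta(l-|z_j-z_k|).$$

The free motion of the center of mass along $z$ is removed, and $\alpha>0$ measures the deviation from Fermi statistics. A two-particle bound state was obtained in [2] for small $\alpha$ by neglecting the mixing of planar modes. We treat any $N$ without this approximation.

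Fix the total angular momentum to be $-M$. At $\alpha=0$ the spectrum in this sector begins at $N+M$. We will compare $H$ with the one-dimensional Hamiltonian

$$k_n(q)=-\frac12\sum_{j=1}^n\partial_{z_j}^2-q\sum_{j<k}\chi_{jk},$$

also with its center of mass removed. Denote its lowest energy by $-B_n(q)$, with $B_1=0$. The infimum is unchanged if one admits only symmetric functions.

**(D)** *Let $\alpha'=\alpha-\frac12(N-1)\alpha^2$ be positive. The lowest energy $E$ in the sector satisfies*

$$B_N(\alpha')\le N+M-E\le B_N(\alpha). \tag{24}$$

*For each $N\geq2$ there is $\alpha_N>0$ such that $E$ is an isolated eigenvalue in the sector for all $0<\alpha<\alpha_N$ and all $l>0$. One may take $\alpha_2=2$. As $\alpha\to0$ at fixed $l$,*

$$N+M-E=\frac{N(N^2-1)}6\,\alpha^2l^2\,\big(1+o(1)\big). \tag{25}$$

The right inequality in (24) follows by applying the angular momentum bound of Chitra and Sen [15] at fixed $z_j$. Away from the coincidence set, $\mathbf p_j+\alpha\mathbf A_j+\hat{\mathbf z}\times\mathbf r_j$ is the kinetic momentum in a uniform magnetic field of strength 2. Its square is therefore at least 2. Expand the square, sum over $j$, and use $\sum_j(\hat{\mathbf z}\times\mathbf r_j)\cdot\mathbf A_j=\sum_{j<k}\chi_{jk}$. In our sector this gives

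$$H\ge N+M+k_N(\alpha). \tag{26}$$

For the left inequality take the trial state $\Phi\,v(z_1,\dots,z_N)$, with $v$ symmetric and

$$\Phi\propto G\prod_{j<k}(\bar\xi_j-\bar\xi_k),$$

where $\xi_j$ is the complex planar coordinate. The function $\Phi$ is antisymmetric, with angular momentum $-M$ and oscillator energy $N+M$.

For a given pair, $\Phi$ is a sum of orthogonal components with $L_{jk}=-n$, $n=1,3,\dots$, and radial factors $r^ne^{-r^2/4}$. In each of them $\langle r^{-2}\rangle=1/(2n)$. Hence $2\langle L_{jk}/r_{jk}^2\rangle=-1$ and $\langle r_{jk}^{-2}\rangle\le\frac12$. By the Cauchy–Schwarz inequality,

$$\frac12\sum_j\mathbf A_j^2\le(N-1)\sum_{j<k}\frac{\chi_{jk}}{r_{jk}^2}.$$

The trial energy is thus at most $N+M+\langle v,k_N(\alpha')v\rangle$, which proves (24).

To obtain a bound state we must compare $E$ with the threshold for decay into clusters. By the HVZ theorem [16], the essential spectrum of $k_N(q)$ begins at $-\Sigma_N(q)$, where

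$$\Sigma_N(q)=\max_{0<n<N}\left[B_n(q)+B_{N-n}(q)\right].$$

For every $\delta>0$ we therefore have $k_N(\alpha)\ge-\Sigma_N(\alpha)-\delta-B_N(\alpha)P$, with a projector $P$ of finite rank in the $z$ variables.

Consider a normalized sequence $\Psi_i$ of bounded energy that tends weakly to zero. By the compactness argument of part 1, it tends to zero in norm on every region bounded in $z$, so $P\Psi_i\to0$. By (26) and Weyl's criterion, the essential spectrum of $H$ in our sector lies at or above $N+M-\Sigma_N(\alpha)$. A bound state therefore exists whenever

$$B_N(\alpha')>\Sigma_N(\alpha). \tag{27}$$

For $N=2$ the right side vanishes. The left side is positive for $0<\alpha<2$, since any attractive well binds in one dimension.

For general $N$, scaling shows that $l^2B_n(q)$ is a continuous function of $t=ql^2$ alone. It has the following three properties.

(i) For every $t>0$, $B_N(q)>\Sigma_N(q)$. By induction, clusters of $n$ and $N-n$ particles have normalizable ground states. Multiply their product by a function of the distance between their centers. Averaged over the two ground states, the interaction between the clusters is a nonzero attractive potential in one dimension, so it binds.

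(ii) As $t\to\infty$, $l^2B_n/t\to n(n-1)/2$. The upper bound is immediate. The lower bound follows from a trial function supported where all $\chi_{jk}=1$.

(iii) As $t\to0$, $l^2B_n/t^2\to n(n^2-1)/6$. In the variables $y=tz/l$, the operator $l^2k_n/t^2$ has the pair potential $-t^{-1}\theta(t-|y|)$. Its quadratic form differs from that of $-2\delta(y)$ by $O(\sqrt t)$ times the squared $H^1$ norm. The claim follows from McGuire's result [17] that $-\frac12\sum\partial_{y_j}^2-c\sum_{j<k}\delta(y_j-y_k)$ has ground state energy $-c^2n(n^2-1)/24$.

Suppose that (27) failed along a sequence with $\alpha\to0$ and arbitrary $l$. Then $\alpha'/\alpha\to1$, and along a subsequence $\alpha l^2$ has a limit in $[0,\infty]$. A finite positive limit contradicts (i), by continuity. The limits $\infty$ and $0$ contradict (ii) and (iii), because $n(n-1)$ and $n(n^2-1)$ are strictly superadditive. This proves the existence of $\alpha_N$. Finally, (25) follows from (24) and (iii).

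For $N=2$, Eq. (25) agrees with the weak-binding result of [2] once the reduced mass is used for the relative motion along $z$. The stability of all these states relies on conservation of angular momentum. Other sectors may contain continuum states of lower energy, since fermions far apart in $z$ can share a planar orbital.

Our conclusions are as follows.

1. At any coupling and particle number, the planar limit of the layer model is (4). It describes anyons with parameter $w^2\alpha$, together with a repulsion caused by flux fluctuations. The model has no finite second virial coefficient.

2. At small coupling, the bosonic ground state energy is given by (9) and (10) at all thicknesses. The $w^2$ law holds precisely in the range (23), and in the planar limit it is replaced by a law linear in $w$.

3. At small coupling, fermionic composites with solenoids of any finite length form bound states of any given number of particles. For two particles this holds throughout $0<\alpha<2$.

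Our estimates are not uniform in $N$, and we have not determined the rate of convergence in (A) at fixed $\alpha$. It would also be of interest to know whether a microscopic model that screens the flux fluctuations at large distances has a finite virial coefficient while retaining the crossover (9).

&nbsp;
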